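\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
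\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cone}[1]{\mathcal{C}^{\mathrm{CH}}_{#1}(X)}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Cones of orthogonal Shimura subvarieties in Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an orthogonal Shimura variety of dimension $n\ge3$ and arbitrary level, and let $r\ge n/2$. We prove that the rational equivalence classes of the $r$-dimensional orthogonal Shimura subvarieties of $X$ generate a polyhedral cone. Its accumulation rays are exactly those spanned by a larger orthogonal Shimura subvariety times a power of the Hodge class. We also prove Zuffetti's conjecture that the cone of special cycles of codimension $2$ is polyhedral. The main tool is an equidistribution theorem in the Chow group, which we deduce from a bound for the Fourier coefficients of non-cuspidal Siegel modular forms.
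\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bruinier and M\"oller \cite{BM} proved that the Heegner divisors on an orthogonal Shimura variety generate a polyhedral cone, if the underlying lattice splits a hyperbolic plane. The reason is that their rays converge to the ray of the Hodge class, which lies in the interior of the cone.

Zuffetti \cite{Zu1} studied this accumulation in higher codimension, in cohomology. Let $X$ be an orthogonal Shimura variety of dimension $n$ with Hodge class $[\omega]$, and let $r>(n+1)/2$. His main theorem concerns an orthogonal Shimura subvariety $Z$ of dimension $r'>r$ with $[Z]\neq0$. It states that $[\omega]^{r'-r}\wedge[Z]$ spans an accumulation ray of the cone of $r$-dimensional orthogonal Shimura subvarieties. For unimodular lattices and codimension $2$ he showed that there are no other accumulation rays. The proofs use the equidistribution results of \cite{CU,KoM,TT}. These are statements about measures and currents, and they give no information on rational equivalence.

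In this article we lift Zuffetti's theorem to the Chow group, remove the non-vanishing hypothesis, and enlarge the range to $r\ge n/2$. In this range we determine all accumulation rays and prove that the cone itself is polyhedral.

We first fix some notation. Let $(V,q)$ be a rational quadratic space of signature $(n,2)$, and let $\cD$ be the Grassmannian of negative definite planes in $V_\RR$. Let $\Gamma$ be any arithmetic subgroup of $\SO(V)$ contained in $\SO(V_\RR)^+$, and put $X=\Gamma\backslash\cD$. If $W\subseteq V$ is a rational subspace of signature $(r,2)$ with $r\ge1$, the image $Z_W\subseteq X$ of its Grassmannian $\cD_W$ is an \emph{orthogonal Shimura subvariety} of dimension $r$. We allow $W=V$. All Chow groups have real coefficients. We write $\{Z\}$ for the rational equivalence class of $Z$, and $\{\omega\}$ for the first Chern class of the Hodge bundle.

\begin{defi}
The cone $\cone{r}\subseteq\CH_r(X)$ is the convex cone generated by the classes of the $r$-dimensional orthogonal Shimura subvarieties of $X$. An \emph{accumulation ray} of $\cone{r}$ is a limit of rays $\RR_{\ge0}\cdot\{Z_j\}$, where the $\{Z_j\}$ are pairwise different generators. The \emph{accumulation cone} is the cone generated by the accumulation rays.
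\end{defi}

The limits make sense by the first part of our main result.

\begin{thm}\label{thm:main}
Let $X$ be an orthogonal Shimura variety of dimension $n\ge3$, and let $n/2\le r<n$.
\begin{enumerate}[label=(\roman*)]
\item The cone $\cone{r}$ spans a finite-dimensional subspace of $\CH_r(X)$.
\item For every orthogonal Shimura subvariety $Z$ of dimension $r'>r$, the class $\{\omega\}^{r'-r}\cdot\{Z\}$ is non-zero and spans an accumulation ray of $\cone{r}$. There are no other accumulation rays.
\item The cone $\cone{r}$ is pointed, and it is generated by finitely many orthogonal Shimura subvarieties. Its accumulation cone is $\{\omega\}\cdot\cone{r+1}$, which is also pointed, rational and polyhedral.
\end{enumerate}
\end{thm}

The classes in (ii) remain non-zero in cohomology; see Section~\ref{sec:degree}. Applying the cycle class map, we recover \cite[Theorem~1.2]{Zu1} without its non-vanishing hypothesis. We do not use injectivity of the cycle class map, for which see \cite{KZ,BZ} in special cases. By pushing forward from a finite cover, Theorem~\ref{thm:main} applies for instance to the irreducible Noether--Lefschetz cycles of any codimension $\le9$ on the moduli spaces of quasi-polarized K3 surfaces.

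Part (i) does not follow formally from the modularity of special cycles \cite{Zh,BR}, because special cycles are in general reducible. Li and Ye \cite{LY} ask whether the irreducible components lie in the span of the special cycles. Ludwig \cite{Lu} shows that the primitive special cycles of \cite{BZ} are irreducible when the lattice splits enough hyperbolic planes locally. For arbitrary lattices and levels, we show that one finite cover of $X$ separates all components of codimension at most $n/2$.

Our second result concerns the special cycles themselves. Let $M^k_2(\QQ)$ be the space of Siegel modular forms of genus $2$, weight $k$ and level one with rational coefficients. Let $c_T$ be the functional that extracts the $T$-th Fourier coefficient.

\begin{thm}\label{thm:conj}
Let $k>4$ and $k\equiv2\bmod4$. The cone in $M^k_2(\QQ)^*$ generated by the $c_T$ with $T$ positive definite is polyhedral. Consequently, if $X$ arises from an even unimodular lattice of signature $(n,2)$ with $n>2$, the cone in $\CH^2(X)$ generated by the special cycles $Z(T)$, $T>0$, is polyhedral.
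\end{thm}

Both statements were conjectured by Zuffetti \cite[Section~1]{Zu2}. He proved that the accumulation cones are polyhedral, and verified the conjectures by computer for $k\le38$.

We now describe the proof of Theorem~\ref{thm:main}. Let $\deg Z$ be the integral over $Z$ of the top power of the Chern form of $\omega$. We call a sequence of orthogonal Shimura subvarieties $Z_j\subsetneq Z$ \emph{strict in $Z$} if each orthogonal Shimura subvariety properly contained in $Z$ contains only finitely many $Z_j$. By \cite[Proposition~3.1]{Zu1}, and up to finitely many terms, these are the sequences of smaller subvarieties that equidistribute in $Z$.

\begin{thm}\label{thm:equi}
Let $X$ and $r$ be as in Theorem~\ref{thm:main}. Let $(Z_j)_j$ be a sequence of $r$-dimensional orthogonal Shimura subvarieties that is strict in an orthogonal Shimura subvariety $Z$ of dimension $r'$. Then $\deg Z_j\to\infty$ and
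\[
\frac{\{Z_j\}}{\deg Z_j}\xrightarrow[\,j\to\infty\,]{}\{\omega\}^{r'-r}\cdot\frac{\{Z\}}{\deg Z}\qquad\text{in }\CH_r(X).
\]
\end{thm}

In place of the equidistribution of measures, we use the following estimate. Here $\min T$ is the least value of $T$ on $\ZZ^d\setminus\{0\}$.

\begin{thm}\label{thm:fourier}
Let $F=\sum_{T\ge0}c(T)e^{2\pi i\tr T\tau}$ be a holomorphic Siegel modular form of genus $d$ and weight $k\in\frac12\ZZ$, for a representation of $\Mp_{2d}(\ZZ)$ with finite image. Suppose that $k\ge d+1$ and $c(0)=0$. There exists $\delta>0$ such that
\[
\|c(T)\|\ll_F(\det T)^{k-(d+1)/2}(\min T)^{-\delta}\qquad\text{for all }T>0.
\]
If $k>d+1$, one may take $\delta=(k-d-1)/2$.
\end{thm}

For $k>d+1$ this is the classical estimate of Raghavan \cite{Ra} and Kitaoka \cite{Ki1}, but without their hypothesis $\min T\gg(\det T)^{1/d}$. As far as we know, bounds of this shape for all $T$ were available only in genus at most $2$ or in weight larger than $2d$. We cannot assume that hypothesis, since the Gram matrices of a strict sequence may have any shape.

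The case $r<n/2$ is not treated here, and we do not know whether Theorem~\ref{thm:main} holds in that range. The condition $r\ge n/2$ enters both in separating the components of special cycles and in Theorem~\ref{thm:fourier}.

Section~\ref{sec:geom} contains the geometric preliminaries. Theorem~\ref{thm:fourier} is proved in Section~\ref{sec:fourier}, and Theorem~\ref{thm:equi} in Section~\ref{sec:equi}. In Section~\ref{sec:cones} we deduce Theorems~\ref{thm:main} and~\ref{thm:conj}.

\section{Orthogonal Shimura varieties and special cycles}\label{sec:geom}

Throughout this section $n\ge3$, $n/2\le r<n$ and $d=n-r$. In particular $r\ge2$ and $r\ge d$. We write $(\cdot,\cdot)$ for the bilinear form with $(v,v)=2q(v)$.

\subsection{Degrees and finite covers}\label{sec:degree}
The boundary of the Baily--Borel compactification $\overline X$ has dimension at most $1$. Since $r\ge2$, restriction gives isomorphisms $\CH_r(\overline X)\cong\CH_r(X)$ and $H_{2r}(\overline X,\RR)\cong H^{2d}(X,\RR)$. Intersecting with the $r$-th power of the ample extension of $\omega$ therefore defines a linear form
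\[
\deg\colon\CH_r(X)\longrightarrow\RR,
\]
which factors through cohomology. By \cite{Mu}, these intersection numbers agree with the integrals used in the introduction. For an orthogonal Shimura subvariety $Z$ of dimension at least $r$, put
\[
\xi(Z)=\{\omega\}^{\dim Z-r}\cdot\frac{\{Z\}}{\deg Z}\in\CH_r(X).
\]
Then $\deg\xi(Z)=1$. Hence $\xi(Z)$ is non-zero, even in cohomology, and any cone generated by such classes is pointed.

Let $Z=Z_W$, and let $\Gamma'\subseteq\Gamma$ be an arithmetic subgroup of $\SO(W)$. We obtain a finite map $f\colon X'=\Gamma'\backslash\cD_W\to X$ with image $Z$, which we call a \emph{cover} of $Z$. An inclusion $Z_{W_1}\subseteq Z$ forces $\cD_{W_1}\subseteq\gamma\cD_W$, hence $W_1\subseteq\gamma W$, for some $\gamma\in\Gamma$. Thus the orthogonal Shimura subvarieties contained in $Z$ are exactly the images of those of $X'$. The projection formula gives
\begin{equation}\label{eq:push}
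f_*\xi(Z')=\xi(f(Z')),\qquad \deg f(Z')\asymp_f\deg Z'.
\end{equation}

Put $G=\Spin(V)$, and fix an even lattice $L\subset V$ of full rank. We say that $\Gamma$ is \emph{small} if it is neat and is the isomorphic image of $G(\QQ)\cap K$, where $K=\prod_pK_p\subset G(\Af)$ is compact open and preserves $L\otimes\widehat\ZZ$. Since $\dim V\ge5$, the group $G$ is $\QQ$-isotropic of real rank $2$. It therefore has the congruence subgroup property; see \cite{PR}. Hence every $\Gamma$ has a small subgroup of finite index.

\subsection{Orbits and volumes}
Assume in this subsection that $\Gamma$ is small. For $x\in V^d$ let $q(x)=\frac12((x_i,x_j))_{i,j}$. If $q(x)>0$, we put $Z(x)=Z_{x^\perp}$. A tuple in $L^d$, or in $L_p^d$, is \emph{primitive} if it is a basis of a direct summand. Every $r$-dimensional orthogonal Shimura subvariety is of the form $Z(x)$ with $x$ primitive.

The next lemma is a variant of the orbit criteria in \cite{BZ,LY,Lu} that needs no hypothesis on $L$.

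\begin{lemma}\label{lem:orbits}
There is an even integer $N$, divisible by all primes at which $L$ is not self-dual, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $x,y\in L_p^d$ are primitive, $q(x)=q(y)$ and $x\equiv y\bmod NL_p$, then $y\in K_px$.
\item If $x,y\in L^d$ are primitive, $q(x)=q(y)>0$ and $x\equiv y\bmod NL$, then $y\in\Gamma x$.
\end{enumerate}
\end{lemma}

\begin{proof}
All but finitely many primes $p$ are odd and such that $L_p$ is self-dual with stabilizer $K_p$. For these, Witt's theorem over $\ZZ_p$ \cite[Theorem~1.2.2]{Ki2} gives $g\in\mathrm O(L_p)$ with $gx=y$. The spinor norm of $g$ is a unit. The reduction of $x^\perp\cap L_p$ modulo $p$ has dimension $n+2-d$, and its radical has dimension at most $d$. So $x^\perp\cap L_p$ contains a self-dual lattice of rank $n+2-2d\ge2$, and it represents all units. Composing $g$ with reflections in vectors of this lattice, we may assume that $g$ has trivial determinant and spinor norm. Then $g$ lifts to $K_p$.

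Let $p$ be one of the remaining primes, and suppose that $x\equiv y\bmod p^e$ with $e\ge2$. Put $u=x+y$ and $w=y-x$. As $u/2$ is primitive, there are $u_i^*\in\frac12L_p^\vee$ with $(u_i,u_j^*)=\delta_{ij}$. The matrix $((u_i,w_j))$ is skew-symmetric because $q(x)=q(y)$. Hence
\[
Av=\sum_i\big((v,u_i^*)w_i-(v,w_i)u_i^*\big)+\sum_{i,j}(u_i,w_j)(v,u_i^*)u_j^*
\]
defines a skew-adjoint endomorphism with $Au_i=w_i$. It tends to $0$ as $e\to\infty$, uniformly in $x$ and $y$. The isometry $(1-A)^{-1}(1+A)$ maps $x$ to $y$, and for $e$ large it lies in the open image of $K_p$. This proves (i).

For (ii), let $H=\Spin(x^\perp)$ be the stabilizer of $x$. The space $x^\perp$ is indefinite of dimension at least $4$, so the spinor norm on $\SO(x^\perp)(\QQ)$ is surjective \cite[101:8]{OM}. By Witt's theorem, $y=gx$ for some $g\in G(\QQ)$. By (i), $y=\kappa x$ for some $\kappa\in K$. Strong approximation for $H$ gives $g^{-1}\kappa\in hK$ with $h\in H(\QQ)$. Then $gh\in G(\QQ)\cap K$ maps $x$ to $y$.
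\end{proof}

\begin{lemma}\label{lem:volume}
Let $x\in L^d$ be primitive with $T=q(x)>0$. For every $\eps>0$,
\[
\deg Z(x)\gg_{\eps}(\det T)^{(r+1)/2}(\min T)^{-\eps}.
\]
\end{lemma}

\begin{proof}
We use Siegel's mass formula in Weil's form. Give $\Omega_T=q^{-1}(T)=G/H$ the gauge form $dx/dT$, fix a gauge form on $G$, and give $H=\Spin(x^\perp)$ the compatible one. The group $H$ has Tamagawa number $1$ \cite{We} and satisfies strong approximation. Hence
\[
\vol(\Gamma_x\backslash H(\RR))=\vol(K\cap H(\Af))^{-1}=\vol(K)^{-1}\prod_p\vol(K_px).
\]
The map $x_0\mapsto x_0T^{1/2}$ from $\Omega_1(\RR)$ to $\Omega_T(\RR)$ scales the measure by $(\det T)^{(n+2)/2-(d+1)/2}$. So the measure on $H(\RR)$ is $(\det T)^{-(r+1)/2}$ times a fixed Haar measure on $\Spin(r,2)$. By neatness, $\Gamma_x\backslash\cD_{x^\perp}\to Z(x)$ is birational. Therefore
\[
\deg Z(x)=C\,(\det T)^{(r+1)/2}\prod_p\vol(K_px),
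\]
with $C>0$ independent of $x$.

By Lemma~\ref{lem:orbits}, the orbit $K_px$ contains all primitive $y\in\Omega_T(\QQ_p)\cap L_p^d$ with $y\equiv x\bmod N$. The map $q$ is a submersion on the compact set of primitive tuples in $L_p^d$. So the volume of this set of $y$ is a positive, locally constant function of $x$, and it is bounded below. This takes care of the primes $p\mid N$.

For $p\nmid N$, the volume is $p^{-\dim\Omega_T}$ times the number of linearly independent solutions of $q(y)=T$ modulo $p$. We may assume that $T_{11}=\min T$. Suppose that $y_1,\dots,y_i$ have been chosen, with $0\le i<d$, and that their span $U$ has a radical of dimension $h$. Then $y_{i+1}$ lies in a coset of $U^\perp$, and it solves a quadratic equation whose quadratic part has rank $s=n+2-i-h\ge4$. This equation has at least $p^{n+1-i}(1-p^{1-\lceil s/2\rceil})$ solutions, of which at most $p^h$ lie in $U$. The step therefore contributes a factor of at least $1-2p^{-2}$ if $s\ge5$, and at least $1-2p^{-1}$ if $s=4$. The case $s=4$ requires $n=2d$ and $h=i=d-1\ge1$, which implies $p\mid T_{11}$. The product over $p$ is thus $\gg\prod_{p\mid\min T,\,p>2}(1-2/p)\gg_\eps(\min T)^{-\eps}$.
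\end{proof}

\subsection{Special cycles}
Let $M\subset V$ be an even lattice, and suppose that $\Gamma$ is neat, preserves $M$ and acts trivially on $M^\vee/M$. For $T>0$ and $\mu\in(M^\vee/M)^d$, the special cycle $Z(T,\mu)$ is the sum of the $Z(x)$ over the finitely many $\Gamma$-orbits of tuples $x\in\mu+M^d$ with $q(x)=T$. The following theorem holds for every $1\le d\le n$.

\begin{thm}[Borcherds \cite{Bo}, Zhang \cite{Zh}, Bruinier--Raum \cite{BR}]\label{thm:mod}
For every linear form $\ell$ on $\CH^d(X)$ there is a holomorphic Siegel modular form $F_\ell$ of genus $d$ and weight $1+n/2$, for the Weil representation on $\CC[(M^\vee/M)^d]$, with the following Fourier coefficients. The $(T,\mu)$-th coefficient is $\ell(\{Z(T,\mu)\})$ for $T>0$, and the constant term is $(-1)^d\ell(\{\omega\}^d)\,\mathfrak e_0$.
\end{thm}

The Weil representation has finite image, and the space of such modular forms is finite-dimensional. In particular, the classes $\{Z(T,\mu)\}$ span a finite-dimensional space.

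\section{Fourier coefficients of Siegel modular forms}\label{sec:fourier}

In this section we prove Theorem~\ref{thm:fourier}; the notation is independent of Section~\ref{sec:geom}. Vectors are rows, $y[a]=aya^t$, and $e(t)=e^{2\pi it}$. We may assume that the representation $\varrho$ of $F$ is unitary. Let $N$ be twice the order of its image, so that $c(T)=0$ unless $NT$ is integral. Implied constants may depend on $F$ and on the parameter $\eta$ below, but not on $T$.

We use some standard facts on a Euclidean lattice with successive minima $\sigma_1\le\sigma_2\le\cdots$. Its covolume, denoted by $\cov$, is $\asymp\prod_i\sigma_i$. It has $\asymp\prod_i\max(1,t/\sigma_i)$ vectors of length at most $t$. Its last minimum is comparable to the inverse of the first minimum of the dual lattice.

\subsection{Short vectors}
For $\tau=u+iy$ in the Siegel upper half-space and $x=(a,b)\in\RR^{2d}$, put
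\[
|x|_\tau^2=y[a]+y^{-1}[au+b]=|xg_\tau|^2,\qquad g_\tau=n(u)\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\quad n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix}.
\]
Then $|x|_{\gamma\tau}=|x\gamma|_\tau$ for $\gamma\in\Sp_{2d}(\RR)$. Let $\lambda_1\le\lambda_2\le\cdots$ be the successive minima of $(\ZZ^{2d},|\cdot|_\tau)$. We call $x\in\ZZ^{2d}$ \emph{short} if $|x|_\tau\le1/2$, and \emph{vertical} if $x=(0,b)$ with $b\ne0$. The symplectic form satisfies $|\langle x,x'\rangle|\le|x|_\tau|x'|_\tau$, so the short vectors span an isotropic subspace. For $v=(0,b)$, the matrix $n(s\,b^tb)$ is the transvection $x\mapsto x+s\langle x,v\rangle v$.

Put $\varphi(\tau)=(\det y)^{k/2}F(\tau)$. Its norm is invariant under $\Sp_{2d}(\ZZ)$.

\begin{lemma}\label{lem:growth}
\begin{enumerate}[label=(\roman*)]
\item We have $\|\varphi(\tau)\|\ll(\lambda_1\cdots\lambda_{d-1})^{-k}$.
\item Let $0\le j<d$ with $\lambda_{j+1}\le1/2$. Suppose that $v=(0,b)$ lies in the span of the lattice vectors of length at most $\lambda_{j+1}$. Then, for all $s\in\RR$,
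\[
\|\varphi(\tau+s\,b^tb)-\varphi(\tau)\|\ll(\lambda_1\cdots\lambda_j)^{-k}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\tau$ lies in Siegel's fundamental domain. Then $y$ is reduced and $\min y\ge\sqrt3/2$. So all short vectors have $a=0$, and $\lambda_1,\dots,\lambda_d$ are comparable to the minima of $y^{-1}$. In particular $(\det y)^{k/2}\asymp(\lambda_1\cdots\lambda_d)^{-k}$ and $\lambda_d\ll1$. If $S\ge0$ is a Fourier index and $b'\in\ZZ^d$ satisfies $S[b']\ne0$, then
\begin{equation}\label{eq:trace}
1/N\le S[b']\le\tr(Sy)\,|(0,b')|_\tau^2 .
\end{equation}
Hence $\tr(Sy)\gg\lambda_d^{-2}$ for all $S\ne0$. Since $c(0)=0$ and $\sum_S\|c(S)\|e^{-\pi\tr Sy}\ll1$, we obtain $\|F(\tau)\|\ll\exp(-c\lambda_d^{-2})$ for some $c>0$. This proves (i).

In (ii), only the indices with $S[b]\ne0$ contribute to the difference. Since $S$ is semi-definite, such an index is non-zero on some $b'\in\ZZ^d$ with $|(0,b')|_\tau\le\lambda_{j+1}$. By \eqref{eq:trace}, the difference is $\ll(\lambda_1\cdots\lambda_d)^{-k}\exp(-c\lambda_{j+1}^{-2})$, which suffices.

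For general $\tau$, choose $\gamma\in\Sp_{2d}(\ZZ)$ with $\gamma\tau$ in the fundamental domain. Part (i) is invariant. In (ii), the vector $v\gamma^{-1}$ lies in the span of the short vectors for $\gamma\tau$, so it has the form $(0,b_*)$. Conjugating the transvection gives $\gamma\,n(s\,b^tb)=n(s\,b_*^tb_*)\gamma$. By the cocycle relation, the automorphy factor of $\gamma$ at $\tau+s\,b^tb$ does not depend on $s$. So (ii) for $(\tau,b)$ follows from (ii) for $(\gamma\tau,b_*)$.
\end{proof}

From now on we fix $T>0$ with $NT$ integral, and put
\[
m=\min T,\qquad y=T^{-1},\qquad\tau=u+iy.
\]
The variable $u$ runs over the torus $\TT=\Sym_d(\RR)/N\Sym_d(\ZZ)$, with its probability measure. Let $\sigma_1\le\dots\le\sigma_d$ be the minima of $(\ZZ^d,y)$. Then
\[
\sigma_1\cdots\sigma_d\asymp(\det T)^{-1/2},\qquad\sigma_d\asymp m^{-1/2}\ll1.
\]

Let $\cL_j(u)$ be the set of primitive sublattices $\Lambda\subset\ZZ^{2d}$ of rank $j$ that are rationally spanned by short vectors, contain a vector of length $\lambda_1$, and contain no vertical vector. The last condition is the essential one. The following proposition shows that sublattices containing a vertical vector do not affect the coefficients of positive definite index.

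\begin{prop}\label{prop:cancel}
Let $\cK(u)$ be an absolutely convergent linear combination of characters $e(-\tr T'u)$, with $T'>0$ and $NT'$ integral. Let $\chi\colon\RR_{>0}\to[0,1]$ be continuous. Then
\[
\Big\|\int_\TT\chi(\lambda_1)\,\cK\,\varphi\,du\Big\|\ll\int_\TT\chi(\lambda_1)\,|\cK|\,\Big(1+\sum_{j=1}^{d-1}\sum_{\Lambda\in\cL_j(u)}\cov(\Lambda)^{-k}\Big)du,
\]
with a constant independent of $\cK$ and $\chi$.
\end{prop}

\begin{proof}
Write $\beta(u)$ for the expression in brackets. Suppose that $j\le d-1$, and that there are $j$ independent short vectors of lengths $\lambda_1,\dots,\lambda_j$ whose span contains no vertical vector. Then $(\lambda_1\cdots\lambda_j)^{-k}\le\beta(u)$. So if the span of all short vectors contains no vertical vector, Lemma~\ref{lem:growth}(i) gives $\|\varphi\|\ll\beta$.

For the other $u$, let $\lambda\le1/2$ be minimal such that the span of the lattice vectors of length at most $\lambda$ contains a vertical vector. Let $v(u)$ be the first such vertical vector in a fixed enumeration. This partitions the remaining part of $\TT$ into countably many measurable sets $B_v=\{u:v(u)=v\}$.

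Let $u\in B_v$, with $v=(0,b)$. All short vectors are orthogonal to $v$, so the transvections along $v$ fix them. They therefore keep their lengths when $u$ is replaced by $u+s\,b^tb$. In particular $v$ remains in the span of the short vectors. Reversing the roles of the two points, we see that no new short vector appears. Thus $B_v$, and $\lambda_1$ on $B_v$, are invariant under this action of $s\in\RR/N\ZZ$.

Let $\varphi_v$ be the average of $\varphi$ over this circle. The average of $\cK$ over the circle is zero, because each $N\,T'[b]$ is a positive integer. Hence $\int_{B_v}\chi(\lambda_1)\cK\varphi_v\,du=0$, and on $B_v$ we may replace $\varphi$ by $\varphi-\varphi_v$. Let $j$ be the dimension of the span of the lattice vectors of length $<\lambda$. Then $j<d$ and $\lambda=\lambda_{j+1}$, and this span contains no vertical vector. Lemma~\ref{lem:growth}(ii) gives $\|\varphi-\varphi_v\|\ll(\lambda_1\cdots\lambda_j)^{-k}\le\beta$.
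\end{proof}

\subsection{Counting sublattices}
Fix $1\le j\le d-1$. Let $\Lambda$ be a primitive isotropic sublattice of rank $j$ without vertical vectors. Let $Q\subset\ZZ^d$ be the saturation of its image under $(a,b)\mapsto a$, with the metric $y$. We say that $\Lambda$ \emph{lies over} $Q$.

After a change of basis of $\ZZ^d$, we may assume that $Q=\ZZ^j\times0$. Let $\mathcal M$ be the space of real $j\times d$ matrices whose left $j\times j$ block is symmetric. Then
\[
\Lambda=\{(a,0,aR):a\in\ZZ^j,\ aR\in\ZZ^d\}
\]
for a unique rational $R=(R_1,R_2)\in\mathcal M$. For a rational matrix $R$ with $j$ rows, let $\nu(R)$ be the index in $\ZZ^j$ of the lattice of those $a$ for which $aR$ is integral. The number $\nu_1(\Lambda)=\nu(R_1)$ depends only on $\Lambda$.

\begin{lemma}\label{lem:unfold}
Let $\eta\ge0$ with $k+\eta>d+1$. Then
\[
\int_\TT\sum_{\Lambda\text{ over }Q}\nu_1(\Lambda)^{-\eta}\cov(\Lambda)^{-k}\,du\ll(\det T)^{-j/2}\cov(Q)^{d+1-j-k}.
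\]
\end{lemma}

\begin{proof}
Let $y_1$ be the upper left $j\times j$ block of $y$, and let $u'\in\mathcal M$ consist of the first $j$ rows of $u$. Then $\cov(\Lambda)^2=\nu(R)^2\det(y_1+(u'+R)T(u'+R)^t)$. Unfolding, the integral equals
\[
\sum_{R\bmod\ZZ}\nu(R_1)^{-\eta}\nu(R)^{-k}\cdot\int_{\mathcal M}\det(y_1+wTw^t)^{-k/2}\,dw.
\]
Write $y=AA^t$, where $A$ is lower triangular with upper left block $A_1$. The substitution $w\mapsto A_1wA^t$ preserves $\mathcal M$ and has Jacobian $(\det A_1)^{d+1-j}(\det A)^j$. It turns the integral over $\mathcal M$ into
\[
(\det T)^{-j/2}\cov(Q)^{d+1-j-k}\int_{\mathcal M}\det(1+ww^t)^{-k/2}\,dw.
\]
Substituting $w=(w_1,(1+w_1^2)^{1/2}w_2)$, the last integral becomes
\[
\int\det(1+w_1^2)^{-(k-d+j)/2}dw_1\cdot\int\det(1+w_2w_2^t)^{-k/2}dw_2.
\]
Both factors converge for $k>d$; see \cite[Chapter~II]{Hua}.

It remains to bound the sum over $R$. For fixed $R_1$, the lattice defining $\nu(R)$ has some index $h$ in the lattice defining $\nu(R_1)$. Each such sublattice arises from at most $(h\nu(R_1))^{d-j}$ matrices $R_2$ modulo $\ZZ$. With $s=k-d+j\ge j+1$, the sum is therefore at most
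\[
\zeta(s)\zeta(s-1)\cdots\zeta(s-j+1)\sum_{R_1\in\Sym_j(\QQ/\ZZ)}\nu(R_1)^{-s-\eta}.
\]
The last series converges for $s+\eta>j+1$, by the absolute convergence of Siegel's Eisenstein series of genus $j$ \cite{Kl}.
\end{proof}

Let $\mathcal Q_j$ be the set of primitive sublattices $Q\subset\ZZ^d$ of rank $j$ whose minima $\kappa_1\le\dots\le\kappa_j$ are at most $1/2$. Every $\Lambda\in\cL_j(u)$ lies over some $Q\in\mathcal Q_j$ with $\kappa_1\le\lambda_1$.

\begin{lemma}\label{lem:count}
For $\alpha>0$ and $0<\eps\le1$ we have
\begin{align}
(\det T)^{-j/2}\sum_{Q\in\mathcal Q_j}\cov(Q)^{-j-\alpha}&\ll_\alpha(\det T/m)^{\alpha/2},\label{eq:count1}\\
(\det T)^{-j/2}\sum_{Q\in\mathcal Q_j,\ \kappa_1\le\eps}\cov(Q)^{-j}&\ll\eps^{1/2}+m^{-1/4}.\label{eq:count2}
\end{align}
\end{lemma}

\begin{proof}
Divide $\mathcal Q_j$ into classes according to the integers $\lfloor\log_2\kappa_a\rfloor$. Fix a class, and let $\kappa_a$ be the minima of one of its members. Note that $\kappa_a\ge\sigma_a$, and put $\kappa_i=1$ for $i>j$.

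There are $\ll\prod_{a\le j}\prod_{i\le d}\max(1,\kappa_a/\sigma_i)$ tuples in $(\ZZ^d)^j$ whose $a$-th entry has length $\ll\kappa_a$. Each $Q$ in the class is rationally spanned by $\gg\prod_{i<a\le j}\kappa_a/\kappa_i$ of them: add to each minimal vector integer multiples of the preceding ones. So the sum of $(\det T)^{-j/2}\cov(Q)^{-j}$ over the class is
\[
\ll\prod_{a\le j}\Big(\kappa_a^{-j}\prod_{i\le d}\max(\sigma_i,\kappa_a)\prod_{i<a}\frac{\kappa_i}{\kappa_a}\Big)=\prod_{a\le j}\ \prod_{a<i\le d}\frac{\max(\sigma_i,\kappa_a)}{\kappa_i}.
\]
Every factor on the right is $\ll1$. Keeping only those with $i=a+1$, we get the bound
\[
\Pi=\prod_{a=1}^j\frac{\max(\sigma_{a+1},\kappa_a)}{\kappa_{a+1}}\ll1.
\]
Summing $(\kappa_1\cdots\kappa_j)^{-\alpha}$ over the classes gives $\ll(\sigma_1\cdots\sigma_j)^{-\alpha}\ll(\sigma_1\cdots\sigma_{d-1})^{-\alpha}$. This proves \eqref{eq:count1}.

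For \eqref{eq:count2}, suppose first that $\kappa_a\ge\sigma_{a+1}$ for all $a\le j$. Then $\Pi=\kappa_1$. There are $\ll\log^j(2/\kappa_1)$ classes for each dyadic size of $\kappa_1$, so these classes contribute $\ll\eps^{1/2}$.

Otherwise, let $h\le j$ be maximal with $\kappa_h<\sigma_{h+1}$. Then $\Pi\le\sigma_{h+1}$. The vectors of $\ZZ^d$ of length $<\sigma_{h+1}$ span a space of dimension at most $h$. As $Q$ is primitive, it contains all of them, and so $\kappa_a=\sigma_a$ for $a\le h$. There are therefore $\ll\log^j(2+1/\sigma_{h+1})$ such classes. They contribute $\ll\sigma_{h+1}^{1/2}\le\sigma_d^{1/2}\ll m^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier} for $k>d+1$]
We have $\int_\TT e(-\tr Tu)\varphi\,du=e^{-2\pi d}(\det T)^{-k/2}c(T)$. Apply Proposition~\ref{prop:cancel} with $\chi=1$, Lemma~\ref{lem:unfold} with $\eta=0$, and \eqref{eq:count1} with $\alpha=k-d-1$. This gives
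\[
\|c(T)\|\ll(\det T)^{k/2}(\det T/m)^{(k-d-1)/2}.\qedhere
\]
\end{proof}

\subsection{The weight $k=d+1$}
In this weight we need two further sources of cancellation. The first comes from averaging over matrices equivalent to $T$, and it is used near the cusps. Since $k$ is an integer, we may regard $\varrho$ as a representation of $\Sp_{2d}(\ZZ)$. We may also assume that $T_{11}=m$.

\begin{lemma}\label{lem:kernel}
There is a combination $\cK$ as in Proposition~\ref{prop:cancel}, with non-negative coefficients of sum at most $1$, such that
\begin{enumerate}[label=(\roman*)]
\item $(\det T)^{-k/2}\|c(T)\|\ll\|\int_\TT\cK\varphi\,du\|$;
\item $|\cK(u)|^2\ll m^{3d/2}/\nu_1(\Lambda)$ for all $\Lambda\in\cL_j(u)$ and $1\le j\le d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=N^2m\in\ZZ$ and $e_1=(1,0,\dots,0)$. For $l\in\ZZ^d$ with $l_1=0$, put $\gamma_l=(1+e_1^tl)^N=1+Ne_1^tl$ and $T_l=\gamma_l^tT\gamma_l$. Then $c(T_l)=c(T)$ by the choice of $N$, and
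\[
\tr(T_lu)=\tr(Tu)+2Ne_1Tul^t+Mu[l],\qquad\tr(T_ly)=d+My[l].
\]
Define
\[
w(l)=e^{-2\pi My[l]},\qquad\Theta=\sum_{l\in\ZZ^d}w(l),\qquad\cK(u)=\frac1\Theta\sum_{l_1=0}w(l)\,e(-\tr T_lu).
\]
Then $\int_\TT\cK\varphi\,du=e^{-2\pi d}(\det T)^{-k/2}c(T)\,\Theta^{-1}\sum_{l_1=0}w(l)^2$.

The hyperplane $l_1=c$ has squared distance $c^2/m$ from the origin. By Poisson summation, a Gaussian sum over a coset of a lattice is at most the sum over the lattice itself. Hence $\Theta\ll\sum_{l_1=0}w(l)$. Poisson summation also gives $\sum_{l_1=0}w(l)\le2^{(d-1)/2}\sum_{l_1=0}w(l)^2$. This proves (i).

For (ii), we detect the condition $l_1=0$ with characters. It then suffices to bound $|S|/\Theta$ uniformly in $\theta\in\RR^d$, where $S=\sum_{l\in\ZZ^d}w(l)e(-Mu[l]+\theta l^t)$. Squaring and applying Poisson summation in $l$, we find
\begin{align*}
|S|^2&\le\sum_{h\in\ZZ^d}e^{-\pi My[h]}\Big|\sum_{l\in\ZZ^d}e^{-4\pi My[l+h/2]}e(-2Mhul^t)\Big|\\
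&\le\det(4My)^{-1/2}\sum_{h,b\in\ZZ^d}e^{-\pi|(2Mh,b)|_\tau^2/4M}.
\end{align*}
Let $n_0$ be the number of short vectors. A set of diameter $1/2$ contains at most $n_0$ lattice points, so the last sum is $\ll M^dn_0$. Since $\Theta\ge\det(2My)^{-1/2}$, we obtain
\[
|\cK(u)|^2\ll m^{3d/2}(\det T)^{-1/2}n_0.
\]

It remains to show that $n_0\ll(\det T)^{1/2}/\nu_1(\Lambda)$. Let $\Lambda$ lie over $Q$, and let $(a,b)$ be short. Given $a$, there are $O(1)$ choices of $b$, because $m\ge1/N$. The minima of $\ZZ^d/Q$ are $\ll1$, so there are $\ll\cov(Q)(\det T)^{1/2}$ choices for $a$ modulo $Q$. Suppose that two short vectors have first components differing by $a'\in Q$. Both are orthogonal to $\Lambda$, which forces $a'R_1$ to be integral. This condition defines a sublattice of $Q$ of index $\nu_1(\Lambda)$. It contains the image of $\Lambda$, so its minima are at most $1/2$. Hence there are $\ll(\nu_1(\Lambda)\cov(Q))^{-1}$ choices for $a'$.
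\end{proof}

Next we note that
\begin{equation}\label{eq:nondiv}
\vol\{u\in\TT:\lambda_1\le\eps\}\ll\eps^d\qquad(0<\eps\le1).
\end{equation}
Indeed, we may assume that $\eps^2<1/N$, so that no vertical vector has length at most $\eps$. There are $\ll(\det T)^{1/2}$ non-zero $a\in\ZZ^d$ with $y[a]\le1$. For each of them, $au$ is uniformly distributed modulo $\ZZ^d$. So $T[au+b]\le\eps^2$ is solvable in $b$ on a set of measure $\ll\eps^d(\det T)^{-1/2}$. This argument applies to every real $T>0$ with $\min T\ge1/N$.

The second source of cancellation is mixing, and it is used away from the cusps. Let $\mathcal X=\ker\varrho\backslash\Sp_{2d}(\RR)$, with its invariant probability measure and a metric induced by a left-invariant one. Put $\lambda_1(g)=\min_{x\in\ZZ^{2d}\setminus0}|xg|$. The injectivity radius at $g$ is $\gg\lambda_1(g)^2$. Let $\|\cdot\|_\Lip$ be the sum of the supremum norm and the Lipschitz constant. Fix a smooth probability density $f$ on $\Sym_d(\RR)$ with small support, and put $a_t=\diag(t^{-1/2}1_d,t^{1/2}1_d)$.

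There exist $A,\delta_0>0$ such that, for all Lipschitz functions $\Psi$ on $\mathcal X$ of mean zero, all $t\ge1$ and all $g\in\Sp_{2d}(\RR)$,
\begin{align}
\Big|\int_{\mathcal X}\Psi(xg)\overline{\Psi(x)}\,dx\Big|&\ll\|g\|^{-\delta_0}\|\Psi\|_\Lip^2,\label{eq:mix}\\
\Big|\int f(B)\,\Psi(g\,n(B)\,a_t)\,dB\Big|&\ll\lambda_1(g)^{-A}\,t^{-\delta_0}\|\Psi\|_\Lip.\label{eq:horo}
\end{align}
For smooth functions and $C^\ell$-norms, these are the decay of matrix coefficients \cite[Section~2.4]{KM1} and the effective equidistribution of expanding horospheres \cite[Section~2]{KMi}. The Lipschitz versions follow by convolution, at the cost of a smaller $\delta_0$.

The proof of the next lemma combines the splitting used by Kleinbock and Margulis \cite{KM2} with Venkatesh's method for bounding periods \cite{Ve}.

\begin{lemma}\label{lem:twist}
There is $\delta_1>0$ such that, for every Lipschitz function $\Phi$ on $\mathcal X$ of mean zero and every character $\psi$ of $\TT$,
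\[
\Big|\int_\TT\Phi(g_{u+iy})\psi(u)\,du\Big|\ll m^{-\delta_1}\|\Phi\|_\Lip.
\]
\end{lemma}

\begin{proof}
We may assume that $m\ge1$. Suppose first that $\psi=1$. We have $g_{u+imy}\,n(B)\,a_m=g_{u'+iy}$, where $u'=u+my^{1/2}By^{1/2}$. By translation invariance, the integral equals
\[
\int_\TT\int f(B)\,\Phi(g_{u+imy}\,n(B)\,a_m)\,dB\,du.
\]
Apply \eqref{eq:horo} where $\lambda_1(g_{u+imy})>\eps$, and apply \eqref{eq:nondiv} for the matrix $T/m$ elsewhere. This gives the bound $(\eps^{-A}m^{-\delta_0}+\eps^d)\|\Phi\|_\Lip$. Taking $\eps=m^{-\delta_0/2A}$ yields a saving $m^{-\delta_2}$ with $\delta_2>0$.

In general, we have $g_{u+sy+iy}=g_{u+iy}\,n(s1_d)$. For $H\ge1$, the integral is therefore unchanged when $\Phi$ is replaced by
\[
\Phi_H(g)=\frac1H\int_0^H\psi(sy)\,\Phi(g\,n(s1_d))\,ds.
\]
We may assume that $\delta_0<1$. Then \eqref{eq:mix} gives $\int_{\mathcal X}|\Phi_H|^2\ll H^{-\delta_0}\|\Phi\|_\Lip^2$. Moreover $\||\Phi_H|^2\|_\Lip\ll H^2\|\Phi\|_\Lip^2$. Apply the Cauchy--Schwarz inequality, and then the first case to $|\Phi_H|^2$ minus its mean. The square of our integral is $\ll(H^{-\delta_0}+H^2m^{-\delta_2})\|\Phi\|_\Lip^2$. We take $H=m^{\delta_2/3}$.
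\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier} for $k=d+1$]
Let $0<\eps\le1$ and $0<\eta\le1/2$. Let $\chi$ be the continuous function that equals $1$ on $(0,\eps/2]$, vanishes on $[\eps,\infty)$, and is linear in between. Take $\cK$ from Lemma~\ref{lem:kernel}.

Since $|\cK|\le1$, that lemma gives $|\cK(u)|\ll(m^{3d/2}/\nu_1(\Lambda))^\eta$ for all $\Lambda\in\cL_j(u)$. By Proposition~\ref{prop:cancel}, Lemma~\ref{lem:unfold}, \eqref{eq:count2} and \eqref{eq:nondiv},
\[
\Big\|\int_\TT\chi(\lambda_1)\cK\varphi\,du\Big\|\ll\eps^d+m^{3d\eta/2}(\eps^{1/2}+m^{-1/4}).
\]

Let $\widetilde F$ be the automorphic form on $\mathcal X$ attached to $F$, so that $\widetilde F(g_\tau)=\varphi(\tau)$. Put $\Phi=(1-\chi(\lambda_1))\widetilde F$. This function transforms under $\mathrm U(d)$ by a non-trivial character, so it has mean zero. The function $\log\lambda_1$ is Lipschitz, and $\widetilde F$ and its first derivatives have moderate growth. Hence $\|\Phi\|_\Lip\ll\eps^{-A'}$ for some $A'>0$. Applying Lemma~\ref{lem:twist} to each character occurring in $\cK$, we get
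\[
\Big\|\int_\TT(1-\chi(\lambda_1))\cK\varphi\,du\Big\|\ll\eps^{-A'}m^{-\delta_1}.
\]
Choose $\eps=\min(1,m^{-\delta_1/2A'})$, and then $\eta$ sufficiently small. Lemma~\ref{lem:kernel}(i) gives $\|c(T)\|\ll(\det T)^{k/2}m^{-\delta}$ for some $\delta>0$. Since $k/2=k-(d+1)/2$, this is the claim.
\end{proof}

\section{Equidistribution in the Chow group}\label{sec:equi}

We return to the notation of Section~\ref{sec:geom}. The following is an effective form of Theorem~\ref{thm:equi} in the case $Z=X$.

\begin{prop}\label{prop:effective}
Suppose that $\Gamma$ is small. The class $\xi(X)$ and the classes $\xi(Z(x))$ span a finite-dimensional subspace of $\CH_r(X)$. For any norm on it, there is $\delta>0$ such that
\[
\|\xi(Z(x))-\xi(X)\|\ll(\min q(x))^{-\delta}
\]
for all primitive $x\in L^d$ with $q(x)>0$.
\end{prop}

\begin{proof}
Let $N$ be as in Lemma~\ref{lem:orbits}, and put $M=NL$. Then $L\subseteq M^\vee$. Let $\Gamma'\subseteq\Gamma$ be the subgroup of finite index acting trivially on $M^\vee/M$. For $\mu\in(L/M)^d$, let $z(T,\mu)\in\CH_r(X)$ be the push-forward of the special cycle $Z(T,\mu)$ on $\Gamma'\backslash\cD$. By Theorem~\ref{thm:mod}, these classes span a finite-dimensional space.

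Let $x$ be primitive, $T=q(x)>0$, and $\mu=x+M^d$. Let $z^*$ be the part of $z(T,\mu)$ that comes from the tuples that are primitive in $L$. By Lemma~\ref{lem:orbits}(ii), these tuples all lie in $\Gamma x$. Hence $z^*$ is a positive integer multiple of $\{Z(x)\}$.

We isolate $z^*$ by M\"obius inversion, as in \cite{BZ}. View $y\in\mu$ as a map $\ZZ^d\to L$. It is injective modulo every prime dividing $N$, so the lattice $y^{-1}(L)\subset\QQ^d$ contains $\ZZ^d$ with index prime to $N$. Let $P=A\ZZ^d\supseteq\ZZ^d$ be a lattice of index prime to $N$. The map $y\mapsto yA$ identifies the $y\in\mu$ such that $q(y)=T$ and $y(P)\subseteq L$ with the $y'\in\mu A$ such that $q(y')=A^tTA$. Therefore
\begin{equation}\label{eq:moebius}
z^*=\sum_P\mob(P/\ZZ^d)\,z(A^tTA,\mu A),
\end{equation}
where only finitely many terms are non-zero. Here $\mob$ is the M\"obius function of finite abelian groups. It is multiplicative, it takes the value $(-1)^ip^{i(i-1)/2}$ on $(\ZZ/p)^i$, and it vanishes on the other $p$-groups. This proves the first assertion.

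Let $\ell$ be a linear form on $\CH_r(X)$ with $\ell(\{\omega\}^d)=0$. By Theorem~\ref{thm:mod}, the numbers $\ell(z(T,\mu))$ are Fourier coefficients of a Siegel modular form of weight $k=1+n/2\ge d+1$ with constant term zero. We apply Theorem~\ref{thm:fourier}, noting that $k-(d+1)/2=(r+1)/2$ and that we may assume $\delta<1/2$. If $h=[P:\ZZ^d]$, then $\det(A^tTA)=h^{-2}\det T$ and $\min(A^tTA)\ge h^{-2}\min T$. So \eqref{eq:moebius} gives
\[
|\ell(\{Z(x)\})|\le|\ell(z^*)|\ll(\det T)^{(r+1)/2}(\min T)^{-\delta}\sum_P|\mob(P/\ZZ^d)|\,[P:\ZZ^d]^{-s},
\]
where $s=r+1-2\delta>d$. The last sum is at most $\prod_p\prod_{i=0}^{d-1}(1+p^{i-s})$, which is finite. By Lemma~\ref{lem:volume} we conclude that $|\ell(\xi(Z(x)))|\ll(\min T)^{-\delta/2}$.

This bounds $\xi(Z(x))-\xi(X)$ modulo the line spanned by $\xi(X)$. The difference has degree zero, while $\deg\xi(X)=1$, so the proposition follows.
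\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:equi}]
Theorem~\ref{thm:main}(i) follows from Proposition~\ref{prop:effective}, by pushing forward from a cover of $X$ with small group.

For Theorem~\ref{thm:equi}, choose a cover $X'\to Z$ with small group, and lift each $Z_j$ to $X'$. The lifts form a strict sequence in $X'$. We have $r'\ge3$ and $r'/2\le r<r'$. By \eqref{eq:push}, we may therefore assume that $Z=X$ and that $\Gamma$ is small.

Write $Z_j=Z(x_j)$ with $x_j$ primitive. The vectors of $L$ of bounded positive norm form finitely many $\Gamma$-orbits. If $\min q(x_j)$ were bounded along a subsequence, then infinitely many $Z_j$ would lie in a single orthogonal Shimura divisor. Hence $\min q(x_j)\to\infty$. Proposition~\ref{prop:effective} gives $\xi(Z_j)\to\xi(X)$. Since $\det T\gg(\min T)^d$, Lemma~\ref{lem:volume} gives $\deg Z_j\to\infty$.
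\end{proof}

\section{Cones of subvarieties and of special cycles}\label{sec:cones}

We need two elementary lemmas. The second plays the role of the positivity statement \cite[Proposition~3.3]{BM} in the work of Bruinier and M\"oller.

\begin{lemma}\label{lem:convex}
Let $\cG$ be a countable subset of a finite-dimensional real vector space. Suppose that every sequence of pairwise different elements of $\cG$ has a subsequence $(g_j)_j$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Suitable positive multiples of the $g_j$ converge to a vector $v$.
\item The $g_j$ lie in a subset $\cG'\subseteq\cG$ such that every linear form that is non-negative on $\cG'$ and zero at $v$ vanishes on $\cG'$.
\end{enumerate}
Then the cone generated by $\cG$ is generated by a finite subset of $\cG$.
\end{lemma}

\begin{proof}
Suppose not. Enumerate $\cG$, and choose pairwise different $g_j$ such that $g_j$ lies outside the cone generated by the first $j$ elements. Pass to a subsequence as in the statement, and let $C$ be the cone generated by $\cG'$. By (a), the vector $v$ lies in the closure of $C$. By (b) and the supporting hyperplane theorem, it lies in the relative interior of $C$. So a neighborhood of $v$ in the span of $C$ is contained in a simplex with vertices in $C$. It is therefore contained in a cone generated by finitely many elements of $\cG$. This cone contains $g_j$ for all large $j$, a contradiction.
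\end{proof}

\begin{lemma}\label{lem:positive}
Let $h$ be a component of a vector-valued elliptic cusp form. If all Fourier coefficients of $h$ are non-negative, then $h=0$.
\end{lemma}

\begin{proof}
The function $h(it)$ is non-negative and non-increasing in $t>0$. It tends to $0$ as $t\to0$, by the transformation law under $\tau\mapsto-1/\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Part (i) was proved in Section~\ref{sec:equi}. In this subsection, ``subvariety'' means orthogonal Shimura subvariety. We begin with two observations.

First, every subvariety $Z$ of dimension $r'>r$ contains a strict sequence of $r$-dimensional subvarieties. Indeed, the union of the $r$-dimensional subvarieties of $Z$ is dense, since rational subspaces are dense in the real Grassmannian. Enumerate the countably many subvarieties properly contained in $Z$, and choose $Z_j$ not contained in the union of the first $j$.

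Second, every sequence of pairwise different $r$-dimensional subvarieties has a subsequence that is strict in some $Z$ with $\dim Z>r$. It suffices to take $Z$ of minimal dimension among the subvarieties containing infinitely many terms.

\begin{proof}[Proof of (ii)]
We saw in Section~\ref{sec:degree} that $\xi(Z)\ne0$. Let $(Z_j)_j$ be strict in $Z$. By Theorem~\ref{thm:equi}, the rays $\RR_{\ge0}\cdot\{Z_j\}$ converge to $\RR_{\ge0}\cdot\xi(Z)$. Since $\deg Z_j\to\infty$, the classes $\{Z_j\}$ are pairwise different along a subsequence. So $\xi(Z)$ spans an accumulation ray. Conversely, the second observation and Theorem~\ref{thm:equi} show that every accumulation ray is of this form.
\end{proof}

\begin{proof}[Proof of (iii)]
We apply Lemma~\ref{lem:convex} to the set $\cG$ of classes $\xi(Y)$ with $\dim Y=r$. By the second observation, it is enough to consider a sequence that is strict in some $Z$. Property (a) holds with $v=\xi(Z)$, by Theorem~\ref{thm:equi}. Let $\cG'$ consist of the $\xi(Y)\in\cG$ with $Y\subset Z$. Let $\ell$ be a linear form that is non-negative on $\cG'$ and satisfies $\ell(\xi(Z))=0$, and extend it to $\CH_r(X)$. By Theorem~\ref{thm:equi} and the first observation,
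\begin{equation}\label{eq:nonneg}
\ell(\xi(Y))\ge0\qquad\text{for all subvarieties $Y\subseteq Z$ with $\dim Y\ge r$.}
\end{equation}

Let $Y=Z_W\subseteq Z$ have dimension $s>r$, and suppose that $\ell(\xi(Y))=0$. We claim that $\ell(\xi(Y'))=0$ for every subvariety $Y'\subset Y$ of dimension $s-1$. Choose a cover $f\colon X'\to Y$ whose group is neat, preserves $L\cap W$ and acts trivially on its discriminant group. Apply Theorem~\ref{thm:mod} on $X'$, in codimension $1$, to the linear form
\[
D\longmapsto\ell\big(f_*(\{\omega\}^{s-1-r}\cdot D)\big).
\]
We obtain a vector-valued elliptic modular form. Its constant term is a multiple of $\ell(\xi(Y))=0$, so it is a cusp form. By \eqref{eq:push}, its other coefficients are linear combinations of the numbers $\ell(\xi(Y'))$ with positive weights, and every $Y'$ occurs in one of them. The claim follows from \eqref{eq:nonneg} and Lemma~\ref{lem:positive}.

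Every $r$-dimensional subvariety of $Z$ is the end of a chain of subvarieties that starts at $Z$ and drops by one dimension at each step. So $\ell$ vanishes on $\cG'$, which is property (b). Hence $\cone{r}$ is generated by finitely many subvarieties. It is pointed by Section~\ref{sec:degree}.

By (ii), the accumulation cone is generated by the classes $\{\omega\}^{r'-r}\cdot\{Z\}$ with $r'=\dim Z>r$. It therefore contains $\{\omega\}\cdot\cone{r+1}$. The cone $\cone{r+1}$ is finitely generated, hence closed; this is trivial if $r+1=n$. By (ii) in dimension $r+1$, it contains all the classes $\{\omega\}^{r'-r-1}\cdot\{Z\}$. This gives the opposite inclusion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conj}}
We may work over $\RR$. Indeed, a rational vector in a real cone generated by finitely many rational vectors is a non-negative rational combination of them. We identify linear forms on $M^k_2(\RR)^*$ with modular forms $F\in M^k_2(\RR)$. We write $c_{a,b,m}$ for $c_T$, where $T=\left(\begin{smallmatrix}a&b/2\\b/2&m\end{smallmatrix}\right)$. For $m\ge1$, put
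\[
P_m=-\sum_{t^2\mid m}\mu(t)\,c_{0,0,m/t^2},\qquad\text{so that}\qquad-c_{0,0,m}=\sum_{t^2\mid m}P_{m/t^2}.
\]
Here $\mu$ is the classical M\"obius function. Let $\phi_m$ be the $m$-th Fourier--Jacobi coefficient of $F$, and let $E_{k,m}$ be the Jacobi Eisenstein series of \cite[\S2]{EZ}. Then
\begin{equation}\label{eq:jacobi}
\phi_m(\tau,z)+\sum_{t^2\mid m}P_{m/t^2}(F)\,E_{k,m/t^2}(\tau,tz)\quad\text{is a Jacobi cusp form.}
\end{equation}
This decomposition is due to B\"ocherer and Das \cite{BD}, and it is also used in \cite{Zu2}. To check it, write a singular index as $(a,b,m)=g\cdot(\alpha^2,2\alpha\beta,\beta^2)$ with $\alpha$ and $\beta$ coprime. The coefficient of $\phi_m$ at $(a,b)$ is $c_{0,0,g}(F)$. That of $E_{k,m/t^2}(\tau,tz)$ is $1$ if $\beta\mid t$, and $0$ otherwise.

For $4am>b^2$, the $(a,b)$-th coefficient of $E_{k,m}$ is a positive constant, depending only on $k$ and $m$, times
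\[
(-1)^{k/2}(4am-b^2)^{k-3/2}\sum_{c\ge1}N_c\,c^{1-k},
\]
where $N_c$ is the number of roots of $mx^2+bx+a$ modulo $c$; see \cite[\S2]{EZ}. The series lies between $1$ and $\zeta(k-2)$, and $(-1)^{k/2}=-1$.

Fix $b$ and $m$, and put $I(b,m)=\{t\ge1:t^2\mid m,\ t\mid b\}$. By the theta decomposition \cite[\S5]{EZ}, the coefficients of a Jacobi cusp form with fixed $b$ are those of a component of a vector-valued cusp form of weight $k-1/2$. Hecke's bound and \eqref{eq:jacobi} therefore give, as $a\to\infty$,
\begin{equation}\label{eq:asymp}
a^{3/2-k}c_{a,b,m}=\sum_{t\in I(b,m)}w_t(a)P_{m/t^2}+o(1),
\end{equation}
where the $w_t(a)$ lie between two positive constants. We draw two consequences.
\begin{enumerate}[label=(\Alph*)]
\item If $c_{a,1,m}(F)\ge0$ for all $a\ge1$, then $P_m(F)\ge0$. This follows from \eqref{eq:asymp}, because $I(1,m)=\{1\}$.
\item Suppose that $P_{m/t^2}(F)=0$ for all $t\in I(b,m)$, and that $c_{a,b,m}(F)\ge0$ for all $a>b^2/4m$. Then all these coefficients vanish. Indeed, the Eisenstein series in \eqref{eq:jacobi} do not contribute to them, so Lemma~\ref{lem:positive} applies.
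\end{enumerate}

We now apply Lemma~\ref{lem:convex} to $\cG=\{c_T:T>0\}$. Consider a sequence of pairwise different functionals $c_{a_j,b_j,m_j}$. We may assume that the indices are reduced, that is, $0\le b_j\le m_j\le a_j$. After passing to a subsequence, we are in one of two cases.

\emph{Case 1: $b_j=b$ and $m_j=m$ are constant, and $a_j\to\infty$.} By \eqref{eq:asymp}, along a further subsequence, positive multiples of the functionals converge to
\[
v=\sum_{t\in I(b,m)}w_tP_{m/t^2},\qquad\text{with all }w_t>0.
\]
Let $\cG'$ consist of the $c_{a,b,m}$ with $a>b^2/4m$, together with the $c_{a,1,m/t^2}$ with $a\ge1$ and $t\in I(b,m)$. Suppose that $F$ is non-negative on $\cG'$ and that $v(F)=0$. By (A), we have $P_{m/t^2}(F)\ge0$ for all $t\in I(b,m)$, so all these numbers vanish. Applying (B) to $(b,m)$ and to each $(1,m/t^2)$, we see that $F$ vanishes on $\cG'$.

\emph{Case 2: $m_j\to\infty$.} Let $E$ be the Siegel Eisenstein series of weight $k$. For $T>0$, its coefficients are positive and of size $\asymp(\det T)^{k-3/2}$; see \cite[Section~3.1]{Zu2}. Apply Theorem~\ref{thm:fourier} to $F-c_0(F)E$, for $F$ in a basis. It shows that $c_T/c_T(E)\to c_0$ as $\min T\to\infty$. We take $v=c_0$ and $\cG'=\cG$.

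Suppose that $F$ is non-negative on $\cG$ and that $c_0(F)=0$. By (A), we have $P_m(F)\ge0$ for all $m$. So the elliptic cusp form $-\sum_mc_{0,0,m}(F)e^{2\pi im\tau}$ has non-negative coefficients, and it vanishes by Lemma~\ref{lem:positive}. Hence all $P_m(F)$ are zero, and $F$ vanishes on $\cG$ by (B).

Lemma~\ref{lem:convex} now proves the first assertion. If $X$ arises from an even unimodular lattice of signature $(n,2)$ with $n>2$, then $k=1+n/2$ satisfies $k>4$ and $k\equiv2\bmod4$. By \cite{BR}, there is a linear map $M^k_2(\QQ)^*\to\CH^2(X)$ that sends $c_T$ to $\{Z(T)\}$ for all $T>0$. The image of a polyhedral cone is polyhedral. \qed

\end{document}
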